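\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cY}{\mathcal Y}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\V}{V}

\title[Mixed volumes of zonoids and rigid configurations]{Mixed volumes of zonoids and rigid configurations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Minkowski multilinear inequalities for the mixed volumes of $n$ zonoids in $\R^d$ are the linear inequalities valid on a convex cone $C_{n,d}$. Averkov, von Dichter, Richard and Soprunov proved that this cone is generated by rigid point configurations when $d=2$ or $(n,d)=(6,3)$, and that $C_{4,2}$, $C_{6,2}$ and $C_{6,3}$ are polyhedral. We give a one-page proof, in which a single induction establishes the first statement for all $n$ and $d$. We also prove by hand their computer-assisted results on the facets of $C_{6,2}$ and $C_{6,3}$ and on the non-polyhedrality of $C_{n,2}$ for even $n\ge 8$.
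\end{abstract}

\maketitle

\section{Introduction}

The search for all inequalities between the mixed volumes of $n$ convex bodies in $\R^d$ began with Heine \cite{Heine} and Shephard \cite{Shephard}. For four planar bodies with mixed areas $\V_{ij}$, Averkov and Soprunov \cite{AS23} showed that the products $\V_{12}\V_{34}$, $\V_{13}\V_{24}$, $\V_{14}\V_{23}$ satisfy the triangle inequalities. These inequalities are linear in each body with respect to Minkowski addition.

Averkov, von Dichter, Richard and Soprunov \cite{ADRS} studied all inequalities of this kind for zonoids by means of a cone $C_{n,d}$, whose definition we recall in Section~\ref{S:prelim}. Their main theorem \cite[Theorem 4.4]{ADRS} states that $C_{n,d}$ is generated by so-called rigid configurations when $d=2$ or $(n,d)=(6,3)$, and that three of the cones are polyhedral. They left the generators in the remaining cases as an open problem.

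\subsection{Summary of the results}
We prove their theorem in the following stronger form.

\begin{Th}\label{T:main}
Let $n=kd$ with $k,d\ge2$. The cone $C_{n,d}$ is generated by the vectors $\Phi(U)$, where $U$ runs over the $n$-tuples of vectors whose point configurations in $\RP^{d-1}$ are rigid. The cones $C_{4,2}$, $C_{6,2}$ and $C_{6,3}$ are polyhedral.
\end{Th}

The proof is in Section~\ref{S:rigid}. If a configuration is not rigid, one of its vectors can be split into summands in such a way that no basis is created and at least one is destroyed. So we induct on the number of bases.

The later sections are not needed for Theorem~\ref{T:main}. They replace the computer calculations behind Theorems 6.1, 7.1 and 8.1 of \cite{ADRS}. In Sections~\ref{S:62} and~\ref{S:63} we find the $975$ facets of $C_{6,2}$ and the $130$ facets of $C_{6,3}$. In Section~\ref{S:nonpoly} we show that a face of $C_{8,2}$ projects onto the cone over a parabola.

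\subsection{Connection to earlier work}
The notion of rigidity is due to \cite{ADRS}, and so is the idea of splitting one vector along a cell of a hyperplane arrangement. Related reductions are applied to other inequalities for zonoids in \cite{AS24,ADS26}. The proof in \cite{ADRS} treats $d=2$ separately. For $(n,d)=(6,3)$ it follows a configuration through a chain of intermediate incidence patterns, using several different moves. Our contribution is to split inside the \emph{smallest} face of the arrangement containing the vector, and to measure progress by the number of bases. Then there is only one move, no intermediate pattern has to be identified, and the dimension plays no role.

For the facets we use three classical tools: Sylvester's description of the outer automorphism of $\mathbf S_6$ (see \cite{HMSV}), Tutte's matching theorem \cite{Tutte}, and the half-integrality argument for fractional matchings, which goes back to Balinski \cite{Balinski}. No result of \cite{ADRS} is used.

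\section{Preliminaries}\label{S:prelim}

\subsection{The cone $C_{n,d}$}
Let $n=kd$ with $k,d\ge 2$, and let $P$ run over the partitions of $[n]=\{1,\dots,n\}$ into $d$-element sets. For an $n$-tuple $Z$ of zonoids in $\R^d$ and an $n$-tuple $U$ of vectors in $\R^d$, put
\[
\Phi(Z)=\Big(\prod_{I\in P}\V(Z_i:i\in I)\Big)_P,\qquad
\Phi(U)=\Big(\prod_{I\in P}|\det(u_i:i\in I)|\Big)_P,
\]
where $\V$ is the mixed volume. For the segments $Z_i=[0,u_i]$ we have $\Phi(U)=(d!)^k\Phi(Z)$. The cone $C_{n,d}$ is the conic hull of all $\Phi(Z)$.

The reduction to segments is standard. We include it to show that no closure is needed.

\begin{Lem}\label{L:segments}
The cone $C_{n,d}$ equals the conic hull $D$ of all $\Phi(U)$.
\end{Lem}

\begin{proof}
Clearly $D\subseteq C_{n,d}$. Each zonoid $Z_i$ has a finite non-negative generating measure $\rho_i$ on the unit sphere, and $\V(Z_1,\dots,Z_d)=\frac{2^d}{d!}\int|\det(u_1,\dots,u_d)|\,d\rho_1\cdots d\rho_d$; see \cite[Theorems 3.5.3 and 5.3.2]{Schneider}. So $\Phi(Z)$ is a positive multiple of $p=\int\Phi(U)\,d\rho_1\cdots d\rho_n$.

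An integral $p$ of a function with values in a finite-dimensional convex cone $D\ni0$ lies in $D$. Otherwise some non-zero linear form $f$ on the span of $D$ has $f\ge0$ on $D$ and $f(p)\le0$. The integrand then lies in $D\cap\ker f$ almost everywhere, and induction on $\dim D$ gives $p\in D$.
\end{proof}

\subsection{Projective viewpoint}
If $\Phi(U)\ne0$, then $U$ consists of $k\ge2$ disjoint bases. Hence no $u_i$ is zero and any $n-1$ of the vectors span $\R^d$. Such a $U$ defines a \emph{configuration}, that is, a multiset of points spanning $\RP^{d-1}$. Rescaling a vector by a non-zero factor, or applying an invertible linear map, multiplies $\Phi(U)$ by a positive number. So the ray of $\Phi(U)$ depends only on the projective class of the labeled configuration.

\section{Rigid configurations and polyhedrality}\label{S:rigid}

\begin{Def}[\cite{ADRS}]
Let $A$ be a configuration spanning $\RP^{d-1}$. A point $a\in A$ is \emph{locked} if it lies on at least $d-1$ distinct hyperplanes spanned by subsets of $A\setminus\{a\}$, where one copy of $a$ is removed. Otherwise $a$ is \emph{free}. The configuration is \emph{rigid} if all its points are locked.
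\end{Def}

In $\RP^1$ the locked points are the multiple points. In $\RP^2$, call a line \emph{rich} if it contains at least three distinct points of $A$. A simple point is then locked exactly when it lies on at least two rich lines.

\begin{Prop}\label{P:six}
A rigid configuration of six points in $\RP^2$ consists either of three non-collinear double points or of the six pairwise intersections of four lines in general position.
\end{Prop}

\begin{proof}
If all points are multiple, we have the first case. Otherwise a simple point $a$ lies on two rich lines $\ell\supset\{a,b,c\}$ and $m\supset\{a,b',c'\}$. Let $f$ be the sixth point. It coincides with at most one of $b,c$, so we may assume that $b$ is simple.

A second rich line through $b$ meets $\ell$ only in $b$ and meets $m$ only once. So it contains $f$ and one of $b',c'$, say $b'$, and $f\notin\ell\cup m$. Now $c$ is simple too, so the line $cf$ contains $b'$ or $c'$. It contains $c'$, because it meets the line $bf$ only in $f$. The four lines are $\ell$, $m$, $bf$ and $cf$.
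\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:segments}, for the first assertion it suffices to write each $\Phi(U)$ as a possibly empty sum of vectors $\Phi(U')$ with $U'$ rigid. We induct on the number of $d$-sets $I\subset[n]$ for which $(u_i)_{i\in I}$ is a basis. We may assume that $\Phi(U)\neq0$ and that $u_n$ is free.

For each $(d-1)$-set $J\subset[n-1]$ let $\ell_J(x)=\pm\det((u_j)_{j\in J},x)$, with the sign chosen so that $\ell_J(u_n)\ge0$. Consider the polyhedral cone
\[
R=\{x\in\R^d:\ \ell_J(x)\ge0\text{ for all }J,\ \text{ and }\ell_J(x)=0\text{ whenever }\ell_J(u_n)=0\}.
\]
It is pointed, since $u_1,\dots,u_{n-1}$ span $\R^d$. As $u_n$ is free, the equations of $R$ define at most $d-2$ hyperplanes. The remaining conditions are strict at $u_n$, so $\dim R\ge2$.

Write $u_n=v_1+\dots+v_r$ with each $v_s$ on an extreme ray of $R$, and let $U_s=(u_1,\dots,u_{n-1},v_s)$. On $R$, each coordinate of $\Phi(u_1,\dots,u_{n-1},x)$ is a constant multiple of one of the linear forms $\ell_J(x)$. Therefore
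\[
\Phi(U)=\Phi(U_1)+\dots+\Phi(U_r).
\]
Every $\ell_J$ that vanishes at $u_n$ also vanishes at $v_s$. Since $\dim R\ge2$, the vector $v_s$ lies on the relative boundary of $R$, so some further $\ell_J$ vanishes at $v_s$. Thus $U_s$ has fewer bases than $U$, and the induction is complete.

A rigid configuration of at most six points in $\RP^1$ has two or three distinct points. Up to projective transformations, there is only one ordered pair and one ordered triple of distinct points in $\RP^1$. Likewise each configuration in Proposition~\ref{P:six} is projectively unique. As there are finitely many labelings, the cones $C_{4,2}$, $C_{6,2}$ and $C_{6,3}$ have finitely many generating rays.
\end{proof}

We now list the rays. Call a partition of $[6]$ into pairs a \emph{matching}, and a partition into triples a \emph{split}. A matching $M$ \emph{crosses} a split if each pair of $M$ meets both triples. Let $T_M$ be the set of the four splits crossed by $M$.

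\begin{Cor}\label{C:rays}
The extreme rays of the three cones are spanned by the following vectors.
\begin{enumerate}
\item For $C_{4,2}$: the three vectors $(0,1,1)$, $(1,0,1)$, $(1,1,0)$.
\item For $C_{6,2}$: for each split, the indicator of the six matchings crossing it, and for each matching, the indicator of the eight matchings sharing no pair with it. These are $25$ vectors.
\item For $C_{6,3}$: the $30$ vectors $\1_{T_M}$ and $\1-\1_{T_M}$.
\end{enumerate}
\end{Cor}

\begin{proof}
Up to order, the rigid configurations with $\Phi\ne0$ are represented by
\begin{gather*}
(e_1,e_1,e_2,e_2),\quad (e_1,e_1,e_1,e_2,e_2,e_2),\quad (e_1,e_1,e_2,e_2,e_1+e_2,e_1+e_2),\\
(e_1,e_1,e_2,e_2,e_3,e_3),\quad (e_1,e_2,e_3,e_2-e_3,e_1-e_3,e_1-e_2).
\end{gather*}
All maximal minors are $0$ or $\pm1$. The dependent triples of the last tuple are $126$, $135$, $234$, $456$, and they give the four splits crossed by $14|25|36$. This yields the listed vectors.

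They are extreme because none has its support inside the support of another. In (2) this holds because every matching shares a pair with some matching crossing a given split. In (3) it holds because any two matchings cross a common split.
\end{proof}

The facets of the simplicial cone $C_{4,2}$ are the three triangle inequalities of \cite{AS23}.

\section{Six centrally-symmetric bodies in $\R^2$: the facets of $C_{6,2}$}\label{S:62}

Following Sylvester, we identify the $15$ matchings with the edges of a complete graph $K$ on the vertices $\s A,\dots,\s F$:
\[
\begin{array}{lllll}
\s{AB}=12|34|56 & \s{AC}=14|26|35 & \s{AD}=13|25|46 & \s{AE}=16|23|45 & \s{AF}=15|24|36\\
\s{BC}=15|23|46 & \s{BD}=16|24|35 & \s{BE}=14|25|36 & \s{BF}=13|26|45 & \s{CD}=12|36|45\\
\s{CE}=13|24|56 & \s{CF}=16|25|34 & \s{DE}=15|26|34 & \s{DF}=14|23|56 & \s{EF}=12|35|46.
\end{array}
\]
Two edges are adjacent exactly when their matchings share no pair. The group $\mathbf S_6$ acts on $K$ as its full automorphism group.

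The six matchings crossing a split are the bijections between its triples, and two of them share no pair exactly when they have the same parity. So they form two disjoint triangles of $K$. In this way the ten splits correspond to the ten \emph{bisections} of the vertex set of $K$ into two triples.

For a weight $y$ on the edges of $K$ and a bisection $x$, put
\[
s_x=y(\text{edges cut by }x)-y(\text{edges not cut by }x).
\]
Let $\cY$ be the cone of all $y\ge0$ with $s_x\ge0$ for every $x$. Call $x$ \emph{tight} if $s_x=0$, and \emph{slack} otherwise.

Let $N$ be the adjacency matrix of the edges of $K$. Its columns are the $15$ generators of the second kind in Corollary~\ref{C:rays}(2). Every edge has eight neighbors, and two distinct edges have four common neighbors, so $N^2=4I+4\1\1^{\mathsf T}$. Hence $N$ is invertible and $\dim C_{6,2}=15$. For a linear form $\lambda$, the substitution $y=N\lambda$ is inverted by
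\begin{equation}\label{e:lambda}
8\lambda_e=2y(\text{edges adjacent to }e)-y(\text{all edges}).
\end{equation}
An edge is adjacent to four uncut edges if it is cut by $x$, and to two otherwise. This gives $s_x=4\lambda(\text{edges not cut by }x)$. By Corollary~\ref{C:rays}, $\lambda$ is non-negative on $C_{6,2}$ exactly when $y\in\cY$. So the facets of $C_{6,2}$ correspond to the extreme rays of $\cY$.

\begin{Th}\label{T:62}
The cone $C_{6,2}$ has $975$ facets, in eight orbits under $\mathbf S_6$. Representatives are given by \eqref{e:lambda} for the weights $y$ below. In the table, a bisection is named by the two vertices on the side of~$\s F$.
\[
\begin{array}{c|l|l|r}
\text{Type}&y&\text{slack bisections}&\text{orbit}\\\hline
1&2\,\s{CF}+2\,\s{DF}+\s{BC}+\s{BF}+\s{CE}+\s{EF}&\s{AB},\s{AC},\s{AE},\s{BE}&360\\
2&3\,\s{DF}+2\,\s{CF}+2\,\s{EF}+\s{AF}+\s{BF}+\s{CE}&\s{AB},\s{AC},\s{AE},\s{BC},\s{BE}&180\\
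3&2\,\s{DF}+\s{AD}+\s{BF}+\s{CF}+\s{EF}&\s{AB},\s{AC},\s{AE}&120\\
4&\s{CE}+\s{CF}+\s{EF}+\s{AE}+\s{BC}+\s{DF}&\s{AB},\s{AC},\s{BE}&120\\
5&2\,\s{DF}+\s{AF}+\s{BF}+\s{CF}+\s{EF}+\s{AB}+\s{CE}&\s{AC},\s{AE},\s{BC},\s{BE}&90\\
6&\s{CE}+\s{CF}+\s{DE}+\s{DF}&\s{AE},\s{BE}&45\\
7&\s{BF}+\s{CF}+\s{DF}+\s{EF}&\s{AB},\s{AC},\s{AD},\s{AE}&30\\
8&2\,\s{DF}+\s{AF}+\s{BF}+\s{CF}+\s{EF}&\text{the six pairs avoiding }\s D&30
\end{array}
\]
\end{Th}

Up to positive factors, these forms $\lambda$ are the eight columns of \cite[Table 1]{ADRS}, in the same order.

\begin{proof}
Let $y\in\cY$ have support graph $G$ with $g$ edges. Then $y$ is extreme exactly when its tight equations have rank $g-1$ on $\R^G$. In each row of the table, $y\in\cY$ and the tight equations determine the weights on $G$ up to a common factor. The orbit sizes are $720$ divided by the numbers of symmetries. It remains to show that every extreme $y$ is listed.

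Let $\{P,Q,R\}$ be a perfect matching of $K$ with $R=\{u,v\}$, and let $y(P,Q)$ be the weight of the four edges between $P$ and $Q$. Counting the contribution of each edge gives
\begin{align}
s_{Pu|Qv}+s_{Pv|Qu}&=2\big(y_R+y(P,Q)-y_P-y_Q\big),\label{e:two}\\
\sum_{x\text{ cuts }P,Q,R}s_x&=4(y_P+y_Q+y_R).\label{e:four}
\end{align}

\emph{Case 1: some perfect matching has weight zero.} Name its edges $11'$, $22'$, $33'$. By \eqref{e:four}, the four bisections cutting all three are tight. This is equivalent to
\begin{equation}\label{e:diag}
y_{ij}+y_{i'j'}=y_{ij'}+y_{i'j}\qquad(1\le i<j\le3).
\end{equation}
Call these four edges the \emph{block} $ij$, and let $w_{ij}$ be their total weight. Let $r_{ij}$ be the weight of the block at $i$ minus its weight at $i'$. The other six bisections give the conditions
\begin{equation}\label{e:six}
|r_{li}-r_{lj}|\le w_{ij}\qquad(\{i,j,l\}=\{1,2,3\}).
\end{equation}

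\emph{Case 1(a): a block vanishes,} say $w_{23}=0$. Then $r_{12}=r_{13}$. By \eqref{e:diag}, the difference $c=y_{1q}-y_{1'q}$ is the same for all $q\in\{2,2',3,3'\}$, and we may assume $c\ge0$. Put $b_q=y_{1'q}$. The remaining conditions say that each $b_q$ is at most the sum of the other four among the five numbers $b_2,b_{2'},b_3,b_{3'},c$.

If all four conditions are strict, extremality leaves only one of the five numbers non-zero. It must be $c$, which is Type~7. If equality holds for $b_q$, then $y$ is a non-negative combination of the solutions in which $b_q$ and one other number equal $1$ and the rest vanish. These are of Types 6 and 3.

\emph{Case 1(b): no block vanishes.} By \eqref{e:diag}, each block has at least two edges in $G$. The tight equations have rank at most $3+3$, so $g\in\{6,7\}$. A block with exactly two edges joins one vertex to both vertices of another pair, with equal weights. If that vertex is $i$ or $i'$, we write $i\to j$. In this situation $|r_{ij}|=w_{ij}$ and $r_{ji}=0$.

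Let $g=6$, so that at least two of the inequalities \eqref{e:six} are equalities. If $1\to2\to3\to1$, then \eqref{e:six} reads $w_{12}\le w_{23}\le w_{13}\le w_{12}$, which gives Type~4. Otherwise we may assume $1\to2$, $1\to3$ and $2\to3$. The inequality for $l=3$ is then strict, so $w_{23}=w_{13}$ and $|r_{12}-r_{13}|=w_{13}$. Hence $r_{12}=2r_{13}$, which gives Type~1.

Let $g=7$, with three edges in block $12$. After relabeling, $y_{1'2'}=0$, and so $w_{12}=r_{12}+r_{21}$ with both terms positive. Now \eqref{e:six} must give three independent equations. The equation for $l=3$ forces $3\to1$ or $3\to2$, say $3\to1$. According to whether $3\to2$ or $2\to3$, the three equations are
\[
r_{12}=w_{23},\quad r_{21}=w_{13},\quad w_{13}+w_{23}=r_{12}+r_{21},
\]
or
\[
r_{12}=w_{23},\quad r_{21}+w_{23}=w_{13},\quad w_{13}=r_{12}+r_{21}.
\]
Both systems are dependent, a contradiction.

\emph{Case 2: every perfect matching has positive weight.} Fix a vertex $o$, and name each bisection by the two vertices on the side of $o$.

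\emph{Case 2(a): we can choose $o$ adjacent in $G$ to all other vertices.} Let $P,Q$ be disjoint tight pairs, and let $m$ be the remaining vertex. Then \eqref{e:two} gives
\begin{equation}\label{e:PQ}
y_P+y_Q=y_{om}+y(P,Q)>y(P,Q).
\end{equation}
So the tight pairs that are not edges of $G$ pairwise intersect, and there are at most four of them. At least $g-1$ pairs are tight, and $G-o$ has $g-5$ edges. Hence all these edges are tight, and the tight non-edges are the four pairs through one vertex $c$.

If $ij$ and $jl$ were adjacent edges of $G-o$, then \eqref{e:PQ} with $P=ci$, $Q=jl$ would give $y_{jl}>y_{ij}$. By symmetry also $y_{ij}>y_{jl}$, which is impossible. So $G-o$ consists of zero, one or two disjoint edges avoiding $c$. Thus $y$ has the support and the tight bisections of Type 8, 2 or 5, and hence is of that type.

\emph{Case 2(b): $G$ has no vertex of degree five.} The tight pairs form a graph $H$ on five vertices. The $4$-cycles on these vertices are exactly the sets of four bisections in \eqref{e:four}, so $H$ has no $4$-cycle. Its cycles are then edge-disjoint triangles. Hence $H$ has at most six edges, with equality only if its non-edges form a $4$-cycle. In particular $g\le7$.

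The complement of $G$ has no perfect matching. By Tutte's theorem \cite{Tutte}, deleting some $t$ vertices from it leaves at least $t+2$ odd components. For $t=0$ this puts $K_{1,5}$ or $K_{3,3}$ in $G$, and both are excluded. For $t=1$ it puts $K_{1,1,3}$ in $G$, and for $t=2$ it puts $K_4$ in $G$. So either $G$ is $K_4$, possibly with a disjoint edge, or $g=7$ and $G$ has exactly one isolated vertex.

In the first case let $R$ be the pair outside $K_4$. The two terms on the left of \eqref{e:two} are then equal. Summing over the three pairings $\{P,Q\}$ of $K_4$ gives a positive total, so for one pairing both bisections are slack. The $4$-cycle between $P$ and $Q$ lies in $\cY$ and is tight at the other eight bisections. By extremality $y$ is a multiple of this cycle, a contradiction.

In the second case $H$ has six edges. So the slack bisections are the four that cut some perfect matching $\{P,Q,R\}$. Let $R$ contain the isolated vertex, so that $y_R=0$. Applying \eqref{e:two} with the roles permuted gives $y(P,R)=y_P-y_Q$ and $y(Q,R)=y_Q-y_P$. Both must vanish, so both vertices of $R$ are isolated, a contradiction.
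\end{proof}

\section{Six zonoids in $\R^3$: the facets of $C_{6,3}$}\label{S:63}

The coordinates $v_x$ of $\R^{10}$ are indexed by the set $\Sigma$ of splits. We write $v(S)=\sum_{x\in S}v_x$. For a pair $J\subset[6]$, let $S_J$ be the set of the four splits that do not separate $J$.

\begin{Th}\label{T:63}
The cone $C_{6,3}$ has dimension $10$. Its facets are given by the $10+60+60$ inequalities
\[
v_x\ge0\quad(x\in\Sigma),\qquad v_x\le v(S_J\setminus\{x\})\le\tfrac12\,v(\Sigma)\quad(|J|=2,\ x\in S_J).
\]
\end{Th}

These are the inequalities of \cite[Theorem 7.1]{ADRS}. The last sum there is to be read over the triples meeting $J$ in exactly one element, as in the proof given there.

\begin{proof}
Each split lies in six sets $T_M$, and two distinct splits lie in two common ones. So $\sum_M\1_{T_M}\1_{T_M}^{\mathsf T}=4I+2\1\1^{\mathsf T}$ is invertible, and the vectors $\1_{T_M}$ span $\R^{10}$. By Corollary~\ref{C:rays}, a linear form $\lambda$ is non-negative on $C_{6,3}$ exactly when $0\le\lambda(T_M)\le\lambda(\Sigma)$ for all $M$. We may therefore normalize $\lambda(\Sigma)=1$.

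View $z_M=\lambda(T_M)$ as a weight on the edges of the graph $K$ of Section~\ref{S:62}. The matchings crossing a split form two disjoint triangles, so $z$ has degree $2$ at every vertex. The map $\lambda\mapsto z$ is injective, and the affine spaces defined by $\lambda(\Sigma)=1$ and by the degree equations both have dimension $9$. Hence the facets of $C_{6,3}$ correspond to the vertices of the fractional $2$-factor polytope
\[
\mathcal Q=\{z:\ 0\le z\le1,\ z\text{ has degree }2\text{ at every vertex of }K\}.
\]

A point $z\in\mathcal Q$ is a vertex exactly when the incidence vectors of its fractional edges are linearly independent. In that case there are at most as many fractional edges as vertices covered by them, while each covered vertex lies on at least two. So the fractional edges form disjoint cycles. These are odd by independence, and $z=\frac12$ on them. The total weight $6$ is an integer, so there are either no cycles or two triangles. Thus $\mathcal Q$ has $130$ vertices: $10$ pairs of triangles, $60$ hexagons, and $60$ pairs of triangles of weight $\frac12$ joined by a perfect matching of weight $1$.

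The inequalities in the theorem give $130$ distinct normalized forms,
\[
\1_{\{x\}},\qquad \tfrac12\1_{S_J}-\1_{\{x\}},\qquad \tfrac14\1-\tfrac12\1_{S_J\setminus\{x\}}.
\]
We have $|T_M\cap S_J|=0$ if $J\in M$, and $|T_M\cap S_J|=2$ otherwise. So for the first two kinds $z$ takes only the values $0$ and $1$. For the third kind, $z=\frac12$ on the two triangles of matchings crossing $x$, and $z\in\{0,1\}$ elsewhere. These forms therefore give $130$ vertices of $\mathcal Q$, hence all of them.
\end{proof}

\section{Non-polyhedrality of $C_{n,2}$}\label{S:nonpoly}

\begin{Th}\label{T:nonpoly}
For every $k\ge4$ the cone $C_{2k,2}$ is not polyhedral.
\end{Th}

\begin{proof}
Keeping only the partitions that contain $\{9,10\},\dots,\{2k-1,2k\}$ projects $C_{2k,2}$ onto $C_{8,2}$. So let $k=4$, and use the labels $1,1',\dots,4,4'$. Let $F$ be the face of $C_{8,2}$ on which the coordinates of all partitions containing a pair $ii'$ vanish. We claim that $F$ is generated by the vectors $\Phi(U)$ with $u_i=u_{i'}$ for all $i$. These clearly lie in $F$.

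Let $0\ne\Phi(U)\in F$. If $u_i$ is parallel to $u_{i'}$ for all $i$, we simply rescale. Otherwise some $u_i,u_{i'}$ are independent, and the other six vectors cannot be arranged in three independent pairs. So four of these six are parallel; let $X$ be their set of labels. Then $\Phi(U)$ is a multiple of $\Phi(U')$, where $U'$ equals $e_1$ on $X$ and $e_2$ elsewhere. Since $\Phi(U')\in F$, the set $X$ separates no pair $jj'$. This proves the claim.

Now project $F$ to the three coordinates
\[
12|34|1'2'|3'4',\qquad 12|34|1'3'|2'4',\qquad 13|24|1'3'|2'4'.
\]
Its generators map to $(a^2,ab,b^2)$, where $a=|\det(u_1,u_2)\det(u_3,u_4)|$ and $b=|\det(u_1,u_3)\det(u_2,u_4)|$. For $t>0$, the vectors $(1,0),(1,t),(1,1),(0,1)$ give $(a,b)=(t,1)$. The linear form with coefficients $(1,-2t,t^2)$ takes the value $(a-tb)^2$ on a generator, so it exposes the ray through $(t^2,t,1)$. The image of $F$ thus has infinitely many extreme rays. Since faces and linear images of polyhedral cones are polyhedral, $C_{8,2}$ is not polyhedral.
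\end{proof}

\end{document}
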